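\documentclass[12pt, a4paper]{amsart}

\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem*{thmunique}{Theorem \ref{unique}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}[1]{\langle #1\rangle}
\newcommand{\card}{\sharp}

\newcommand{\mainstatement}{For a ternary algebra $(X,\mu)$ of bounded valency, the following three conditions are equivalent:
\begin{enumerate}
\item $(X,\mu)$ is a coarse median algebra;
\item $d_\mu$ is a metric and $(X,d_\mu,\mu)$ is a coarse median space;
\item $(X,d,\mu)$ is a coarse median space for some metric $d$ of bounded geometry.
\end{enumerate}}

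\newcommand{\uniquestatement}{If $(X,d,\mu)$ is a quasi-geodesic coarse median space of bounded geometry, then the identity map $(X,d)\to(X,d_\mu)$ is a quasi-isometry. In particular $\mu$ determines $d$ up to quasi-isometry.}

\begin{document}

\title[Coarse median algebras: a short proof]{Coarse median algebras: A short proof of the correspondence with coarse median spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65, 20F67, 20F69}
\keywords{Coarse median spaces, median algebras, closeness of maps, induced metric}

\begin{abstract}
Niblo, Wright and Zhang proved that a ternary algebra of bounded valency is a coarse median algebra exactly when it is a coarse median space for some metric of bounded geometry, and that such a metric can be built by counting points in intervals. We give a short, self-contained proof. The substantial step is the construction of Bowditch's finite approximations, which previously rested on a calculus of formal ternary expressions. We replace this by the observation that the maps $X^p\to X$, taken modulo bounded distance, form an exact median algebra. The coordinate projections generate a finite subalgebra, and this approximates all $p$-point subsets of $X$ at once.
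\end{abstract}

\maketitle

\section{Introduction}

The vertex set of a CAT(0) cube complex can be described geometrically, through its edge metric, or algebraically, through its median operator \cite{Roller}. Bowditch's coarse median spaces \cite{Bow13} extend the geometric description to a class which also contains hyperbolic spaces and mapping class groups. Niblo, Wright and Zhang \cite{NWZ21} extended the algebraic description by introducing \emph{coarse median algebras}, and proved that the two notions agree when the valency is bounded.

Their proof depends on the four point characterisation of coarse median spaces from their earlier paper \cite{NWZ19}, and that is where the difficulty lies. Here we prove their theorem directly from the definitions. No result from the literature is assumed.

\subsection{Bowditch's definition of coarse median space}

A \emph{ternary algebra} $(X,\mu)$ is a non-empty set with a map $\mu\colon X^3\to X$, written $\mu(a,b,c)=\m{a,b,c}$. It is a \emph{median algebra} if the following hold identically:
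\begin{itemize}
\item[(M1)] $\m{a,a,b}=a$;
\item[(M2)] $\m{a,b,c}$ is unchanged by permuting $a,b,c$;
\item[(M3)] $\m{a,b,\m{x,y,z}}=\m{\m{a,b,x},\m{a,b,y},z}$.
\end{itemize}

\begin{defn}[Bowditch, \cite{Bow13}]
Let $d$ be a metric on a ternary algebra $(X,\mu)$ satisfying (M1) and (M2). Then $(X,d,\mu)$ is a \emph{coarse median space} if:
\begin{itemize}
\item[(B1)] There are constants $k,h_0\geq 0$ such that, for all $a,b,c,a',b',c'\in X$,
\[
d(\m{a,b,c},\m{a',b',c'})\leq k\big(d(a,a')+d(b,b')+d(c,c')\big)+h_0.
\]
\item[(B2)] For each $p\geq 1$ there is a constant $h(p)$ such that every $A\subseteq X$ with $1\leq\card A\leq p$ admits a finite median algebra $\Pi$ and maps $\pi\colon A\to\Pi$, $\lambda\colon\Pi\to X$ with
\[
d(\lambda\m{u,v,w},\m{\lambda u,\lambda v,\lambda w})\leq h(p),\qquad d(a,\lambda\pi a)\leq h(p)
\]
for all $u,v,w\in\Pi$ and $a\in A$.
\end{itemize}
\end{defn}

\subsection{Coarse median algebras}

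The \emph{interval} between points $a,b$ of a ternary algebra is $[a,b]=\{\m{a,x,b}\mid x\in X\}$.

\begin{defn}[\cite{NWZ21}]
A ternary algebra $(X,\mu)$ is a \emph{coarse median algebra} if all its intervals are finite and it satisfies (M1), (M2) and:
\begin{itemize}
\item[(M3)$'$] There is a constant $K$ such that, for all $a,b,x,y,z\in X$,
\[
\card\big[\m{a,b,\m{x,y,z}},\ \m{\m{a,b,x},\m{a,b,y},z}\big]\leq K.
\]
\end{itemize}
A ternary algebra has \emph{bounded valency} if there is a function $\phi\colon\mathbb R^+\to\mathbb R^+$ with $\card\{y\in X\mid\card[x,y]\leq R\}\leq\phi(R)$ for all $x\in X$ and all $R$.
\end{defn}

\subsection{The induced metric}

Put $\ell(a,b)=\card[a,b]-1$, which may be infinite, and define
\[
d_\mu(a,b)=\inf\Big\{\sum_{i=1}^n\ell(x_{i-1},x_i)\ \Big|\ a=x_0,x_1,\ldots,x_n=b\Big\}.
\]
The main result is \cite[Theorem 1.4]{NWZ21}.

\begin{thm}\label{main}
\mainstatement
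\end{thm}

For completeness we also prove its companion, \cite[Theorem 1.5]{NWZ21}.

\begin{thm}\label{unique}
\uniquestatement
\end{thm}

\subsection{Finite approximations}

The heart of Theorem \ref{main} is the passage from a condition on five points to the approximations (B2) for arbitrarily many points. In \cite{NWZ21} this is supplied by \cite[Theorem 3.1]{NWZ19}, which remains the standard reference (see for example \cite{Tang}). The proof there builds the free median algebra as a quotient of a set of formal ternary expressions, a device going back to Zeidler \cite{Zeidler}, and transfers identities between expressions to $X$ with control on the errors. Expressions and identities are also treated by Bowditch in \cite{BowHulls} and \cite[Section 6]{BowBook}.

We divide out the errors at the start. Modulo bounded distance, the maps $X^p\to X$ satisfy the median axioms exactly. The coordinate projections therefore generate a finite algebra, whose multiplication table involves only finitely many errors. The largest of these is $h(p)$. Thus we need no model of the free median algebra, no derivations of identities, no inductive estimates and no comparison between different axiom systems for median algebras.

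The ingredients have familiar sources. Generating an algebra of functions by coordinate projections is Birkhoff's construction of free algebras \cite{Birkhoff}. Reading identities that hold up to bounded distance as exact identities between closeness classes of maps is the viewpoint of Leitner and Vigolo on coarse groups \cite{LV}. Bowditch obtained exact median algebras from coarse ones in another way, by taking asymptotic cones \cite{Bow13}. What appears to be new is the use of closeness classes to prove (B2). The elementary counting arguments in Sections \ref{metrics} and \ref{algebras} are those of \cite{NWZ21}, in condensed form.

\subsection{Outline of the paper}

In Section \ref{prelim} we fix terminology and give a direct proof of the classical fact that finitely generated median algebras are finite. In Section \ref{five} we construct the finite approximations. Section \ref{metrics} treats the induced metric and Theorem \ref{unique}, and Section \ref{algebras} completes the proof of Theorem \ref{main}.

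\section{Preliminaries}\label{prelim}

\subsection{Metrics and geodesics}

Let $(X,d)$ be a metric space. It has \emph{bounded geometry} if, for each radius, the balls of that radius have uniformly bounded finite cardinality. Two maps $f,g$ from a set $Y$ to $X$ are \emph{close}, written $f\sim g$, if $\sup_{y\in Y}d(f(y),g(y))<\infty$.

The space is \emph{quasi-geodesic} if there are $L,C>0$ such that any $a,b\in X$ are joined by a map $\gamma\colon[0,d(a,b)]\to X$ with
\[
L^{-1}|s-t|-C\leq d(\gamma(s),\gamma(t))\leq L|s-t|+C.
\]

\subsection{Median algebras}

The two facts below are classical. The second is usually deduced from the separation of points by halfspaces; see \cite[Section 2]{Roller} and \cite[Lemma 4.5]{Nica}.

\begin{lem}\label{retract}
For points $a,b$ of a median algebra, the map $r(x)=\m{a,b,x}$ is an endomorphism and $r^2=r$.
\end{lem}

\begin{proof}
Axiom (M3) reads $r\m{x,y,z}=\m{rx,ry,z}$. Hence $r^2z=r\m{a,b,z}=\m{ra,rb,z}=\m{a,b,z}=rz$, and
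\[
r\m{x,y,z}=r^2\m{x,y,z}=r\m{z,ry,rx}=\m{rz,r^2y,rx}=\m{rx,ry,rz}.\qedhere
\]
\end{proof}

\begin{lem}\label{finite}
A median algebra $M$ generated by a finite set $S$ is finite.
\end{lem}

\begin{proof}
Give $\{0,1\}$ the majority vote operator. A homomorphism $M\to\{0,1\}$ is determined by its restriction to $S$, so there are finitely many of them. It suffices to show that they separate points.

Let $x\neq y$ in $M$ and put $T=S\cup\{x,y\}$. Among the endomorphisms $f$ of $M$ with $f(x)\neq f(y)$, such as the identity, choose one minimising $\card f(T)$. Write $u=f(x)$ and $v=f(y)$.

Suppose that $f(T)$ contains a third point $w$, and let $m=\m{u,v,w}$. Exchanging $x$ and $y$ if necessary, we may assume $m\neq u$. By Lemma \ref{retract} the map $r=\m{u,m,\cdot\,}$ is an endomorphism, and
\[
r(u)=u,\qquad r(v)=\m{u,v,\m{u,v,w}}=m,\qquad r(w)=\m{u,w,\m{u,w,v}}=m.
\]
So $rf$ still separates $x$ from $y$, while $\card\, rf(T)<\card f(T)$. This contradicts the choice of $f$.

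Hence $f(S)\subseteq\{u,v\}$. By (M1) and (M2), $\{u,v\}$ is a subalgebra isomorphic to $\{0,1\}$. It therefore contains $f(M)$, and $f$ is the required homomorphism.
\end{proof}

\section{Finite approximations from the five point condition}\label{five}

\begin{prop}\label{approx}
Let $d$ be a metric on a ternary algebra $(X,\mu)$, and assume (M1), (M2) and (B1). Then (B2) holds if and only if there is a constant $\kappa$ such that, for all $a,b,x,y,z\in X$,
\begin{equation}\label{5pt}
d\big(\m{a,b,\m{x,y,z}},\ \m{\m{a,b,x},\m{a,b,y},z}\big)\leq\kappa.
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{5pt} and fix $p\geq 1$. Apply $\mu$ pointwise to maps $X^p\to X$. By (B1), if $f_i\sim g_i$ for $i=1,2,3$ then $\m{f_1,f_2,f_3}\sim\m{g_1,g_2,g_3}$. So the operator descends to the set
\[
M=\{\text{all maps }X^p\to X\}/\!\sim.
\]
This inherits (M1) and (M2) from $X$. It also satisfies (M3), because for any five maps the two sides of (M3) are close by \eqref{5pt}. Thus $M$ is a median algebra.

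Let $e_1,\ldots,e_p\colon X^p\to X$ be the coordinate projections, and let $\Pi\subseteq M$ be the subalgebra generated by their classes $\bar e_1,\ldots,\bar e_p$. By Lemma \ref{finite}, $\Pi$ is finite. Choose a map $f_u$ in each class $u\in\Pi$. Then
\begin{equation}\label{table}
f_{\m{u,v,w}}\sim\m{f_u,f_v,f_w}\quad(u,v,w\in\Pi),\qquad\quad e_i\sim f_{\bar e_i}\quad(1\leq i\leq p).
\end{equation}
This is a finite list of pairs of close maps. Hence a single constant $h(p)$ bounds the distance between the two maps of each pair, at every point of $X^p$.

Given $A\subseteq X$ with $1\leq\card A\leq p$, list its elements as $\mathbf a=(a_1,\ldots,a_p)$, allowing repetitions. Define $\lambda(u)=f_u(\mathbf a)$, and for $a\in A$ define $\pi(a)=\bar e_i$, where $i$ is the first index with $a_i=a$. Evaluating \eqref{table} at $\mathbf a$ gives exactly the two inequalities in (B2).

Conversely, assume (B2) and apply it to $A=\{a,b,x,y,z\}$. Put $H=h(5)$ and $\theta(s)=3ks+h_0+H$. By (B1) and (B2), if $d(x_i,\lambda u_i)\leq s$ for $i=1,2,3$, then
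\[
d(\m{x_1,x_2,x_3},\lambda\m{u_1,u_2,u_3})\leq\theta(s).
\]
Apply this twice, starting from $d(c,\lambda\pi c)\leq H\leq\theta(H)$ for $c\in A$. It shows that each side of (M3), evaluated in $X$, lies within $\theta(\theta(H))$ of the $\lambda$-image of the same side evaluated at $\pi a,\pi b,\pi x,\pi y,\pi z$. The two sides agree in $\Pi$, so \eqref{5pt} holds with $\kappa=2\theta(\theta(H))$.
\end{proof}

The following remarks are not needed in the sequel.

\begin{rem}
The constant $h(p)$ is not explicit, but it can be taken to depend only on $p,k,h_0,\kappa$. Otherwise there would be a sequence of spaces $X_j$ sharing the constants $k,h_0,\kappa$ for which no common $h(p)$ exists. Running the proof on sequences of maps $X_j^p\to X_j$, with closeness required to be uniform in $j$, produces one.
\end{rem}

\begin{rem}
The same argument proves the hard direction of \cite[Theorem 3.1]{NWZ19}. Suppose that (B1) holds, and that (M1), (M2) and the identity $\m{\m{a,b,c},b,x}=\m{a,b,\m{c,b,x}}$ hold up to bounded distance. These three identities then hold exactly in $M$. By a theorem of Kolibiar and Marcisov\'a \cite{KM} they imply (M3), and the construction of $\Pi$, $\lambda$ and $\pi$ is unchanged.
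\end{rem}

\section{Intervals and the induced metric}\label{metrics}

\subsection{The induced metric}

Let $(X,\mu)$ satisfy (M1) and (M2). Then $[a,a]=\{a\}$ and $a,b\in[a,b]=[b,a]$. So $\ell$ is symmetric, vanishes on the diagonal and is at least $1$ elsewhere. It follows that $d_\mu$ is an integer-valued metric whenever it is finite. Since $d_\mu\leq\ell$, this is the case when intervals are finite.

Summing along chains shows that, for any map $f$ from $X$ to a metric space $(Y,d)$ and any $C>0$,
\begin{equation}\label{chain}
d(fx,fy)\leq C\ell(x,y)\ \text{ for all }x,y\quad\Longrightarrow\quad d(fx,fy)\leq Cd_\mu(x,y)\ \text{ for all }x,y.
\end{equation}

\subsection{Uniqueness of the metric}

\begin{lem}\label{count}
Let $(X,d,\mu)$ be a coarse median space of bounded geometry. For each $s\geq0$ there is a constant $N(s)$ such that $\card[a,b]\leq N(s)$ whenever $d(a,b)\leq s$.
\end{lem}

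\begin{proof}
By (B1), each point $\m{a,x,b}$ of $[a,b]$ lies within $ks+h_0$ of $\m{a,x,a}=a$. Take $N(s)$ to bound the cardinality of balls of this radius.
\end{proof}

\begin{thmunique}
\uniquestatement
\end{thmunique}

\begin{proof}
Let $a,b\in X$ and put $s=L+C$, where $L,C$ are the quasi-geodesic constants. Sampling a quasi-geodesic gives a chain from $a$ to $b$ with at most $d(a,b)+1$ steps, each of length at most $s$. By Lemma \ref{count},
\[
d_\mu(a,b)\leq N(s)\big(d(a,b)+1\big).
\]
The image of this chain under $\m{a,b,\cdot\,}$ runs from $a$ to $b$ inside $[a,b]$, in steps of length at most $t=ks+h_0$. Such a chain with the fewest steps repeats no point, so it has at most $\ell(a,b)$ steps. Hence $d\leq t\ell$, and $d\leq t\,d_\mu$ by \eqref{chain}.
\end{proof}

\section{Coarse median algebras}\label{algebras}

\begin{thmmain}
\mainstatement
\end{thmmain}

\begin{proof}
Each of the three conditions includes (M1) and (M2), so we assume these throughout. Let $\phi$ be the function bounding the valency.

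$(1)\Rightarrow(2)$: Intervals are finite, so $d_\mu$ is a metric. Fix $a,b\in X$ and let $r=\m{a,b,\cdot\,}$. Axiom (M3)$'$ reads
\[
\card\big[r\m{x,y,z},\ \m{rx,ry,z}\big]\leq K.
\]
As $z$ varies, the second endpoint runs over all of $[rx,ry]$, while the first takes at most $\card[x,y]$ values. Each value of the first endpoint allows at most $\phi(K)$ values of the second. So for $x\neq y$,
\[
d_\mu(rx,ry)\leq\card[rx,ry]\leq\phi(K)\,\card[x,y]\leq2\phi(K)\,\ell(x,y).
\]
By \eqref{chain}, $r$ is $2\phi(K)$-Lipschitz for $d_\mu$. Changing one variable at a time and using (M2), we obtain (B1) with $k=2\phi(K)$ and $h_0=0$. Since $d_\mu\leq\ell$, axiom (M3)$'$ gives \eqref{5pt} with $\kappa=K$. Proposition \ref{approx} now gives (B2).

$(2)\Rightarrow(3)$: We show that $d_\mu$ has bounded geometry. Let $n$ be a positive integer. If $d_\mu(x,y)\leq n$, then $x$ is joined to $y$ by a chain with at most $n$ non-trivial steps, each having $\ell\leq n$. By repeating points we may arrange that it has exactly $n$ steps. There are at most $\phi(n+1)$ choices at each step, so the ball of radius $n$ about $x$ has at most $\phi(n+1)^n$ points.

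$(3)\Rightarrow(1)$: Intervals are finite by Lemma \ref{count}. Proposition \ref{approx} gives \eqref{5pt} for some $\kappa$, and then Lemma \ref{count} gives (M3)$'$ with $K=N(\kappa)$.
\end{proof}

\end{document}
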